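\documentclass[preprint,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Logarithmic Entanglement of the Condensate Mode\\
in Interacting Bose Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the condensate mode of an interacting Bose
system is entangled with the other modes. For the Bose-Hubbard model with
any repulsion, in any dimension and at any positive temperature, it is
proved that the distillable entanglement at known total particle number is
$\frac12\av{\log(1+n_0)}$, where $n_0$ is the condensate number. The error,
averaged over the grand-canonical particle number, is bounded independently
of the volume. The lower bound extends to ground states, outside a discrete
set of chemical potentials. It is also proved that every state of $N$ hard
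spheres at fixed density, with condensate fraction $\alpha$, has
entanglement at least $\frac{\alpha}{2}\log N-O(1)$. In these systems
off-diagonal long-range order makes the entanglement diverge, contrary to
the proposal that it disentangles the condensate mode.

{\bf Key words}: mode entanglement, off-diagonal long-range order,
Bose-Einstein condensation, Bose-Hubbard model
\end{abstract}

\maketitle

\section*{1. Introduction}

A Bose system has off-diagonal long-range order (ODLRO) when one orbital
holds a finite fraction of its particles~\cite{yang}. This orbital and its
orthogonal complement divide Fock space into two subsystems, the condensate
mode and the rest.

In this Letter we ask how much entanglement there is between the two.
Shi~\cite{shi} argued that ODLRO makes it very small, because the
condensate number $n_0$ typically takes one value with finite probability.
The argument is heuristic. Its moment estimates control $n_0$ only on the
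scale of the total number $N$. Moreover, if one value has probability
$\gamma$ and the remaining weight is spread over $N$ values, the entropy
contains a term $(1-\gamma)\log N$, which is omitted there.

Later work has mostly concerned spatial subsystems, for which condensation
and symmetry breaking give logarithmic terms~\cite{spatial}. For the
condensate mode, the ground-state entanglement is bounded in the
Gross-Pitaevskii regime, since only $O(1)$ particles are
depleted~\cite{gp}. At fixed density in three dimensions, Bogoliubov theory
predicts a variance of $n_0$ of order $N$ at zero temperature and $N^{4/3}$
at positive temperature~\cite{gps}. The first suggests an entropy
$\frac12\log N$. But a variance does not bound an entropy from below, and
at positive temperature the entropy of $n_0$ is not an entanglement. For
thermal states, a fixed Abelian charge is known to enforce nonzero
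entanglement, without an estimate of its size~\cite{negari}. Logarithmic
growth has been found across spatial cuts in $SU(2)$ singlet
sectors~\cite{singlet}. We know of no earlier proof that the entanglement
of the condensate mode diverges in a short-range gas at fixed density.

Here we prove this and find the rate, without any weak-coupling
approximation. The mechanism is of Einstein-Podolsky-Rosen type. Number
conservation allows the other modes to determine $n_0$ exactly. Through the
interaction, they also determine the phase of the condensate mode with
accuracy $n_0^{-1/2}$. The logarithm of the number of resolvable phases is
the entanglement.

\section*{2. Finite-temperature entanglement of a mode}

Let $a_0$ annihilate the constant orbital, and let $\Pi_n$ be the spectral
projections of $n_0=a_0^\dagger a_0$. Define
\begin{equation}
\Delta\rho=\sum_n\Pi_n\rho\Pi_n
=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\theta n_0}\rho e^{-i\theta n_0},
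\qquad \E(\rho)=S(\rho\|\Delta\rho).
\end{equation}
This is the relative entropy of asymmetry~\cite{asym}, equal to
$S(\Delta\rho)-S(\rho)$ when the entropies are finite.

At fixed $N$ it measures entanglement (cf.\ Ref.~\cite{charge}). The
reduced state of the other modes has the same nonzero spectrum as
$\Delta\rho$, so $\E$ is the coherent information. In finite dimension this
is a lower bound on the distillable entanglement, which is in turn at most
the relative entropy of entanglement~\cite{dw}. The last is at most $\E$,
because $\Delta\rho$ is separable. Hence all three equal $\E$. For a pure
state, $\E$ is the entropy $S(k_0)$ of Ref.~\cite{shi}. By convexity, $\E$
is also a lower bound on the thermal average of eigenstate entanglements
used there.

Consider a graph with $V$ sites and degrees at most $D$, and put
$a_0=V^{-1/2}\sum_xa_x$. The Bose-Hubbard Hamiltonian, including the
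chemical potential, is
\begin{equation}
H=t\sum_{\av{xy}}(a_x-a_y)^\dagger(a_x-a_y)+\sum_xw(n_x),\qquad
w(n)=\frac U2n(n-1)-\mu n,
\end{equation}
with $t\ge0$, $U>0$ and $\mu$ real. The hopping term commutes with $a_0$.
For $U=\infty$, $H$ is compressed to the range of the projection $P$ onto
all $n_x\le1$. Write the Gibbs state as
$\rho=e^{-\beta H}/Z=\sum_Np_N\rho_N$, with $\rho_N$ canonical. Then
$\E(\rho)=\sum_Np_N\E(\rho_N)$ is the mean entanglement after $N$ has been
counted. Below, $C$ and $\eta$ are positive constants that may change from
line to line. They may depend on $D,t,U,\mu,\beta$, but not otherwise on
the graph.

Our main result is that {\em for every $0<U\le\infty$ and $0<\beta<\infty$,}
\begin{equation}
\sum_Np_N\Bigl|\,\E(\rho_N)-\tfrac12\av{\log(1+n_0)}_N\Bigr|\le C .
\label{main}
\end{equation}
Nothing is assumed about the phase of the system. Hard cores are treated in
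Sec.~4, where the lower bounds hold for every state. The lower bound for
finite $U$ is proved in Secs.~5 and~6, and the upper bound in Sec.~7.

\section*{3. Density matrices in the coherent-state representation}

For $\varphi\in\mathbb{C}^V$, let $|\varphi\rangle$ be the normalized
coherent state. A heterodyne measurement of all sites has the distribution
$Q(d\varphi)=\av{\varphi|\rho|\varphi}\prod_xd^2\varphi_x/\pi$. We call $f$
the symbol of the operator
$T(f)=\int f\,|\varphi\rangle\langle\varphi|\prod_xd^2\varphi_x/\pi$, so that
$\av{f}_Q=\av{T(f)}$. The standard rules are
\begin{equation}
\begin{array}{ll}
T(\varphi_xf)=a_xT(f),& T(\bar\varphi_xf)=T(f)a_x^\dagger,\\
T(\partial_xf)=[T(f),a_x^\dagger],\qquad& T(\bar\partial_xf)=[a_x,T(f)].
\end{array}\label{rules}
\end{equation}
Also $T(f)^\dagger T(f)\le T(|f|^2)$, and $T(fg)=T(f)T(g)$ when $f$ and $g$
involve disjoint sets of sites.

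In this section we suppose that $\av{n_x^m}\le C_m$ for all $x$ and $m$.
The moments of $|\varphi_x|$ are then bounded too. By a {\em local field}
we mean $F=V^{-1/2}\sum_xf_x$, where $f_x$ involves only $x$ and its
neighbors, and $f_x$ and its first two derivatives are bounded by a fixed
polynomial. Only $O(V)$ pairs $f_x,f_y$ overlap, and so
\begin{equation}
\av{|F|^2}_Q\le\av{T(F)^\dagger T(F)}+C.\label{var}
\end{equation}

The amplitude of the condensate mode is $z=V^{-1/2}\sum_x\varphi_x$. The
law of $|z|^2$ is a mixture of Gamma laws of shape $n_0+1$. For shape
$n+1$, the mean of $\log|z|^2$ is the digamma function at $n+1$, which
exceeds $\log(n+\frac12)$. By Jensen's inequality,
\begin{equation}
\av{\Phi(\log|z|^2)}_Q\ge\av{\Phi(\log(n_0+\tfrac12))}\label{gamma}
\end{equation}
for every convex increasing $\Phi$.

The unitary $e^{i\theta n_0}$ acts on coherent states by the rotation
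\[
\varphi_x\mapsto\varphi_x^\theta=\varphi_x+(e^{i\theta}-1)z/\sqrt V .
\]
A prime will denote the derivative along this rotation, and a long bar the
average over $\theta$. Relative entropy decreases under measurement
(cf.\ Refs.~\cite{asym,hall}). Its classical variational formula therefore
gives $\E(\rho)\ge\av{\log M}_Q-\log\av{\overline M}_Q$ for any function
$M\ge1$.

Let $F=(F_1,\dots,F_r)$ be real and twice differentiable, and let
$R(\varphi)>0$ be invariant under the rotation. Choose
\[
M=1+\frac1R\sum_j\frac{F_j'^{\,2}}{1+F_j^2}\ \ge\
\frac{1+|F'|^2/R}{1+|F|^2}.
\]
Integration by parts in $\theta$ gives
$\overline{F_j'^{\,2}/(1+F_j^2)}=-\overline{F_j''\arctan F_j}
\le\frac\pi2\overline{|F_j''|}$. Thus
\begin{equation}
\E(\rho)\ge\Bigl\langle\log\Bigl(1+\frac{|F'|^2}{R}\Bigr)\Bigr\rangle_Q
-\log\bigl(1+\av{|F|^2}_Q\bigr)
-\log\Bigl(1+\frac\pi2\sum_j\bigl\langle\overline{|F_j''|}/R\bigr\rangle_Q\Bigr).
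\label{key}
\end{equation}
An observable that is small in the state, but changes quickly under the
rotation, therefore certifies entanglement.

Suppose now that the $F_j$ are local fields and that, for a number
$0<\kappa\le1$ and a function $\xi\ge0$,
\begin{equation}
\av{|F|^2}_Q\le C,\qquad |F'|\ge|z|(\kappa-\xi),\qquad\av{\xi^2}_Q\le C/V.
\label{cond}
\end{equation}
Take $R=|z|$ and put $u=z/\sqrt V$. Each $\varphi_x$ has velocity $iu$ and
acceleration $-u$. Furthermore $|\varphi_x^\theta|\le|\varphi_x|+2|u|$, and
$|u|^m\le V^{-1}\sum_x|\varphi_x|^m$. The chain rule then gives, for some
$m$ and all $\theta$,
\[
|F''(\varphi^\theta)|\le C|z|\Bigl(1+V^{-1}\sum_x|\varphi_x|^m\Bigr).
\]
So the last two terms of (\ref{key}) are bounded. For the first term,
(\ref{cond}) gives $\frac12\kappa^2|z|\le|F'|^2/|z|+|z|\xi^2$, whence
\[
\tfrac12\kappa^2|z|\le\bigl(1+|F'|^2/|z|\bigr)(1+|u|)\bigl(1+\sqrt V\xi^2\bigr).
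\]
The last two factors have bounded means. Take logarithms and use
(\ref{gamma}). We conclude that {\em the conditions (\ref{cond}) imply}
\begin{equation}
\E(\rho)\ge\tfrac12\av{\log(1+n_0)}-2\log(1/\kappa)-C,\label{crit}
\end{equation}
with $C$ independent of $\kappa$.

\section*{4. ODLRO with hard cores leads to entanglement between the
condensate mode and the other modes}

First consider any state of $N\ge1$ hard-core lattice bosons. Let $F$ have
as components the real and imaginary parts of
$V^{-1/2}\sum_x(|\varphi_x|^2-2)\varphi_x$. This is the symbol of
$V^{-1/2}\sum_xa_x^\dagger a_x^2$, which annihilates the state. Hence
$\av{|F|^2}_Q\le C$ by (\ref{var}). In complex notation,
\[
F'=\frac{2iz}{V}\sum_x(|\varphi_x|^2-1)-\frac{i\bar z}{V}\sum_x\varphi_x^2 .
\]
The operators $\sum_x(n_x-N/V)$ and $\sum_xa_x^2$ also annihilate the state.
By (\ref{var}), the conditions (\ref{cond}) hold with $\kappa=N/V$ and
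\[
\xi=\frac2V\Bigl|\sum_x\bigl(|\varphi_x|^2-1-N/V\bigr)\Bigr|
+\frac1V\Bigl|\sum_x\varphi_x^2\Bigr| .
\]
Therefore {\em every state of $N\ge1$ hard-core bosons on $V$ sites obeys}
\begin{equation}
\E\ge\tfrac12\av{\log(1+n_0)}-2\log(V/N)-C,\label{hc}
\end{equation}
{\em with an absolute constant $C$.}

In the Gibbs state with $U=\infty$, the hopping term is nonnegative, so
$p_N\le\binom VNe^{\beta|\mu|N}/Z$. Peierls' inequality gives
$Z\ge(1+e^{-\beta(Dt+|\mu|)})^V$. Thus $N\le\varepsilon V$ has exponentially
small probability for small $\varepsilon$, and
$\sum_{N\ge1}p_N\log(V/N)\le C$. The sector $N=0$ contributes nothing.
Averaging (\ref{hc}) yields
\begin{equation}
\E(\rho)\ge\tfrac12\av{\log(1+n_0)}-C.\label{lower}
\end{equation}

Now consider $N$ hard spheres with exclusion distance $b_0$ on a
three-dimensional torus of side $\ell$. Divide the torus into
$V=\lceil\sqrt3\,\ell/b_0\rceil^3$ equal cubes, and let $a_x$ annihilate the
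normalized indicator function of cube $x$. Then $a_0=V^{-1/2}\sum_xa_x$
exactly, and $n_x\le1$ in every allowed state. Tracing out all other modes
commutes with $\Delta$ and cannot increase $\E$. So we may apply
(\ref{key}) to these $V$ modes.

Take $F=V^{-1/2}\sum_x\varphi_x^2$, regarded as two real components. The
operator $A=\sum_xa_x^2$ annihilates the state, and therefore
\[
\av{|F|^2}_Q=V^{-1}\av{[A,A^\dagger]}=V^{-1}\sum_x\av{4n_x+2}\le6 .
\]
Along the rotation, $F=e^{2i\theta}z^2/\sqrt V+\text{const}$. With
$R=|F'|=2|z|^2/\sqrt V$ we have $\overline{|F_j''|}=4R/\pi$. Equations
(\ref{key}) and (\ref{gamma}) now show that {\em every hard-sphere state,
with condensate fraction $\alpha=\av{n_0}/N$, obeys}
\begin{equation}
\E\ge\Bigl\langle\log\Bigl(1+\frac{2n_0}{\sqrt V}\Bigr)\Bigr\rangle-\log35
\ge\alpha\log\Bigl(1+\frac{2N}{\sqrt V}\Bigr)-\log35.\label{hs}
\end{equation}
The second step uses concavity on $0\le n_0\le N$. At fixed density
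$V=O(N)$, so $\E\ge\frac\alpha2\log N-O(1)$.

Recent preprints~\cite{oa1} prove that $\liminf\alpha>0$ in the
thermodynamic limit at every sufficiently small density $\varrho$. This
holds for all ground states, and for the canonical state at a
volume-independent positive temperature. By (\ref{hs}), the entanglement
diverges in these states. For ground states, Ref.~\cite{oa2} gives the
limiting depletion $1-\alpha=O(\sqrt{\varrho b_0^3})$, and then
$\liminf\E/\log N\ge\frac12-O(\sqrt{\varrho b_0^3})$. These preprints are
used nowhere else below.

\section*{5. Moments and fluctuations in equilibrium}

For finite $U$ there is no exact constraint, and the equations of motion
will take its place. This section collects the estimates needed for that.
Let $\epsilon_i$ and $\lambda_i$ be the eigenvalues of $H$ and $\rho$. Each
$N$-sector is finite dimensional and its weight decays like a Gaussian in
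$N$, so all sums below converge absolutely.

We begin with the moments (cf.\ Ref.~\cite{tong} for high temperatures).
Using $y\ge1-e^{-y}$ in the eigenbasis of $H$ gives a weak form of the
energy-entropy inequality~\cite{sewell},
$\beta\av{A^\dagger[H,A]}\ge\av{A^\dagger A}-\av{AA^\dagger}$. If $h$ is the
one-particle hopping matrix, then
\[
[H,a_x^m]=-m\Bigl(Un_x-\mu+\frac{U(m-1)}2\Bigr)a_x^m
-m\,a_x^{m-1}\sum_yh_{xy}a_y .
\]
The choice $A=a_x^m$ therefore gives
\[
U\av{a_x^{\dagger\,m+1}a_x^{m+1}}\le|\mu|\av{a_x^{\dagger m}a_x^m}
+\Bigl|\sum_yh_{xy}\av{a_x^{\dagger m}a_x^{m-1}a_y}\Bigr|
+\frac{\av{a_x^ma_x^{\dagger m}}}{m\beta}.
\]
Put $K_m=\max_x\av{n_x^m}$. The Cauchy-Schwarz and H\"older inequalities
give $K_{m+1}\le C(1+K_m)\le C(1+K_{m+1}^{m/(m+1)})$. Hence every $K_m$ is
bounded, uniformly for $\beta\ge\beta_0>0$ and for bounded $\mu$.

Let $k=\mu/U$ if this is a nonnegative integer, and let $k=-1$ otherwise.
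Choose $L>k+1$ such that $\av N\le LV/2$ for all chemical potentials in
$[\mu,\mu+1]$. Integrating $\partial_\mu\log Z=\beta\av N$ gives
\begin{equation}
\av{e^{sN}}\le e^{sLV/2},\qquad0\le s\le\beta.\label{expN}
\end{equation}

Next let $\chi$ be the one-site projection onto $n>k$, and put
$Y=\sum_x\chi_x$. We claim that, for some $0<\varepsilon<1$ and all small
$s\ge0$,
\begin{equation}
\av{e^{s(\varepsilon V-Y)}}\le C.\label{expY}
\end{equation}
For $k=-1$ this is trivial, since $Y=V$.

For $k\ge0$, expand $Z$ in closed paths $n_x(\tau)$, $0\le\tau\le\beta$, in
the occupation basis. A jump from $y$ to $x$ has the positive weight
$t\sqrt{n_y(n_x+1)}\,d\tau$, and the diagonal energy contributes an
exponential factor. Put $m=\lfloor\varepsilon V\rfloor$; we may assume
$m\ge1$. Consider a path with $N\le LV$ and with $Y\le m$ at $\tau=0$. At
least $V/2$ sites satisfy $\int n_x\,d\tau\le2\beta L$. Choose $m$ of them,
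which can be done in at least $(V/2m)^m$ ways, and add $k+1$ stationary
particles at each. No jump weight decreases. The exponential factor is
multiplied by at least $e^{-C_1m}$, with $C_1$ independent of $\varepsilon$.

The new path has at most $2m$ sites with $n_x(0)>k$, and the chosen sites
are among them. So it arises in at most $4^m$ ways. For small
$\varepsilon$ it follows that
\[
\operatorname{Prob}(Y\le m,\ N\le LV)\le(8e^{C_1}m/V)^m\le e^{-m}.
\]
Together with (\ref{expN}), this gives
$\operatorname{Prob}(Y\le\varepsilon V)\le Ce^{-\eta V}$, which proves
(\ref{expY}).

Finally, let $b$ be a Hermitian one-site operator whose symbol is a
polynomial times a Gaussian $e^{-s|\varphi|^2}$, $s>0$. By (\ref{rules}),
multiplication by $a$ or $a^\dagger$ on either side preserves this form of
symbol. Put $B=V^{-1/2}\sum_xb_x$ and $\dot B=i[H,B]$. The symbol of
$\dot B$ is a real local field, which we call $F_b$.

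Define the spectral sums
$\sigma_r=\sum_{i,j}|B_{ij}|^2|\epsilon_i-\epsilon_j|^r|\lambda_i-\lambda_j|$.
Then $\sigma_1=\av{[B,[H,B]]}$ and $\sigma_3=\av{[\dot B,[H,\dot B]]}$. Each
is $V^{-1}$ times a sum of $O(V)$ local, polynomially bounded terms, and so
is bounded. In the manner of Falk and Bruch~\cite{fb}, we use
\[
\lambda_i+\lambda_j=|\lambda_i-\lambda_j|
\coth\frac{\beta|\epsilon_i-\epsilon_j|}{2}
\qquad(\epsilon_i\ne\epsilon_j)
\]
and $\coth y\le1+1/y$. This gives
$\av{\dot B^2}\le\sigma_1/\beta+\sigma_2/2
\le\sigma_1/\beta+(\sigma_1+\sigma_3)/4$. Thus, by (\ref{var}),
\begin{equation}
\av{F_b^2}_Q\le C,\label{Fb}
\end{equation}
uniformly for $\beta\ge\beta_0$. Although $B$ may fluctuate strongly in an
ordered phase, its time derivative does not.

\section*{6. Any finite repulsion leads to the same entanglement}

We must find $b$ for which $F_b$ responds to the rotation. Define the
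one-site operators
\[
q_\vartheta=e^{i\vartheta}a^\dagger+e^{-i\vartheta}a,\qquad
J_\vartheta=i[w(n),q_\vartheta]=e^{i\vartheta n}J_0e^{-i\vartheta n}.
\]
By (\ref{rules}), differentiating the symbol of an operator $O$ along the
rotation gives $|z|/\sqrt V$ times the symbol of
$i[O,\sum_yq_{\vartheta,y}]$, evaluated at $\vartheta=\arg z$. The hopping
term commutes with $\sum_yq_{\vartheta,y}$. If $g_{\vartheta,b}$ denotes the
symbol of $i[J_\vartheta,b]$, the Jacobi identity therefore gives
\begin{equation}
F_b'=|z|\Bigl[\frac1V\sum_xg_{\vartheta,b}(\varphi_x)
+\frac1{\sqrt V}F_{i[b,q_\vartheta]}\Bigr],\qquad\vartheta=\arg z.
\label{resp}
\end{equation}
The second term in the bracket is small by (\ref{Fb}). We shall make the
first term positive with overwhelming probability.

The essential fact concerns a single site: {\em if a density matrix $\omega$
has $\Tr\omega n<\infty$, and all matrix elements of $[J_0,\omega]$ vanish,
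then $\Tr\omega\chi=0$.}

To prove it, note that after a change of the phases of the number states,
$J_0$ is a Jacobi matrix with zero diagonal and off-diagonal entries
$c_l=|Ul-\mu|\sqrt{l+1}$. It commutes with $\chi$, and $c_l>0$ for $l>k$.
Restrict $J_0$ and $\omega$ to $l>k$. Define polynomials $\psi_l(v)$ by
$\psi_k=0$, $\psi_{k+1}=1$ and
\[
c_l\psi_{l+1}+c_{l-1}\psi_{l-1}=v\psi_l,\qquad l>k .
\]
For large $l$ we have $c_{l-1}c_{l+1}\le c_l^2$. Hence
$y_l=\sqrt{c_l}\,|\psi_l|$ obeys $y_{l+1}\le y_{l-1}+C|v|l^{-3/2}y_l$. Since
$l^{-3/2}$ is summable, $|\psi_l(v)|\le C(l+1)^{-3/4}$, locally uniformly in
$v$. (This is Berezanskii's estimate~\cite{akh}.) Thus the vector $\psi(v)$
is square summable and depends continuously on $v$.

Let $\psi^m$ be its truncation to $l\le m$. Then
\[
(J_0-v)\psi^m(v)=c_m\bigl(\psi_m|m+1\rangle-\psi_{m+1}|m\rangle\bigr).
\]
Applying $\omega^{1/2}$ to this vector gives a norm of at most
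$Cm^{3/4}(\omega_{mm}+\omega_{m+1,m+1})^{1/2}$. This tends to zero along a
subsequence, because $\sum_mm\,\omega_{mm}<\infty$. For real $v,v'$, the
commutation hypothesis says that
\[
\av{J_0\psi^m(v)|\omega|\psi^m(v')}=\av{\psi^m(v)|\omega|J_0\psi^m(v')} .
\]
Along the subsequence we obtain $(v-v')\av{\psi(v)|\omega|\psi(v')}=0$.
Letting $v'\to v$ shows that $\omega\psi(v)=0$ for all real $v$.

By Favard's theorem~\cite{akh}, the $\psi_l$ are orthonormal for some
probability measure on the real line. If a vector $f$ is orthogonal to every
$\psi(v)$, then $\sum_lf_l\psi_l$ vanishes pointwise, while it converges in
the $L^2$ space of that measure to a function of norm $\|f\|$. So $f=0$.
The $\psi(v)$ therefore span a dense subspace, and $\omega$ vanishes on
$l>k$, as claimed.

We now turn this fact into a positive commutator. Let $\mathcal K$ be the
set of one-site density matrices with $\Tr\omega n\le L$ and
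$\Tr\omega\chi\ge\varepsilon$. It is convex and compact in trace norm. For
each $\omega\in\mathcal K$, some finite Hermitian matrix $b$ has
$\Tr\omega\,i[J_0,b]\ne0$. By compactness, finitely many such $b$ suffice.
The corresponding expectations map $\mathcal K$ onto a compact convex set
that misses the origin. A separating hyperplane then gives a single finite
Hermitian matrix $b$ with $\Tr\omega\,i[J_0,b]\ge4$ on $\mathcal K$.

Write each $|l\rangle\langle m|$ in $b$ as
$a^{\dagger l}|0\rangle\langle0|a^m/\sqrt{l!\,m!}$, and replace
$|0\rangle\langle0|$ by $\zeta^n$ with a small $\zeta>0$. This changes
$[J_0,b]$ by less than $1$ in norm. The symbol of $\zeta^n$ is
$\zeta^{-1}e^{-(1/\zeta-1)|\varphi|^2}$, so the new $b$ has the form required
in Sec.~5. The symbol $g$ of $i[J_0,b]$ is a real polynomial times a decaying
Gaussian, and $\Tr\omega T(g)\ge3$ on $\mathcal K$.

The infimum of $\Tr\omega T(g)$ over $\mathcal K$ is a convex function of the
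two constraint levels, and it is monotone in each. It is finite near
$(L,\varepsilon)$, because $|k+1\rangle$ satisfies both constraints strictly.
A subgradient there supplies $\gamma,\gamma'\ge0$ such that
\begin{equation}
T(g)\ge3-\gamma(n-L)-\gamma'(\varepsilon-\chi).\label{pos}
\end{equation}
For small $s>0$, the inequality $e^{-sg}\le1-sg+s^2\|g\|_\infty^2$ gives
\[
0\le T(e^{-sg})\le
\exp\bigl[-\tfrac52s+s\gamma(n-L)+s\gamma'(\varepsilon-\chi)\bigr].
\]
Take the tensor product over all sites, and use the Cauchy-Schwarz inequality
with (\ref{expN}) and (\ref{expY}). The result is
$\av{e^{-s\sum_xg(\varphi_x)}}_Q\le Ce^{-5sV/2}$. Hence
$V^{-1}\sum_xg(\varphi_x)\ge2$ except with probability $Ce^{-sV/2}$.

By gauge invariance of $Q$, the same holds for $g(e^{-i\vartheta}\varphi)$ at
each fixed $\vartheta$. These functions are uniformly Lipschitz in
$\vartheta$, so a fixed finite set of angles controls all the others. It
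follows that the bounded function
\[
\xi_1=\sup_\vartheta\Bigl(1-\frac1V\sum_xg(e^{-i\vartheta}\varphi_x)\Bigr)_+
\]
vanishes except with probability $Ce^{-\eta V}$.

Put $b_\vartheta=e^{i\vartheta n}be^{-i\vartheta n}$. The symbol of
$i[J_\vartheta,b_\vartheta]$ is $g(e^{-i\vartheta}\varphi)$. The $b_\vartheta$
span a finite-dimensional real space. Choose a basis
$b^{(1)},\dots,b^{(r)}$ of it, and let
$F=(F_{b^{(1)}},\dots,F_{b^{(r)}})$. The coordinates of $b_\vartheta$ are
bounded, so $|F'|\ge\kappa|F'_{b_\vartheta}|$ for all $\vartheta$, with a
constant $0<\kappa\le1$. Here $\vartheta$ is held fixed in the derivative.
Setting $\vartheta=\arg z$ afterwards and using (\ref{resp}), we find
\[
|F'|\ge\kappa|z|(1-\xi_1-\xi_2),\qquad
\xi_2=V^{-1/2}\sup_\vartheta\bigl|F_{i[b_\vartheta,q_\vartheta]}\bigr| .
\]
The operators $i[b_\vartheta,q_\vartheta]$ also have bounded coordinates in
a fixed finite-dimensional space. Thus (\ref{Fb}) gives both
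$\av{\xi_2^2}_Q\le C/V$ and $\av{|F|^2}_Q\le C$. All of (\ref{cond}) is
verified. Therefore {\em the lower bound (\ref{lower}) holds for every
finite $U>0$.}

When $k=-1$, none of the constants depends on $\beta\ge\beta_0$, and we may
let $\beta\to\infty$ at fixed $V$. So {\em if $\mu/U\notin\{0,1,2,\dots\}$,
then (\ref{lower}) also holds for the normalized projection onto the ground
space of $H$.} For a unique ground state, this is a lower bound on the
entanglement entropy of the condensate mode.

\section*{7. Double commutators as upper bounds on entanglement}

Let $X_N=\rho_N^{1/2}$, and define a probability distribution by
$\nu_N(n,m)=\|\Pi_nX_N\Pi_m\|_2^2$, where $\|\cdot\|_2$ is the
Hilbert-Schmidt norm. It is symmetric, and its marginals are the
distribution of $n_0$.

Regard $X_N$ as a purification of $\rho_N$, and measure $n_0$. The joint
state of the outcome and the purifying system has entropy $S(\Delta\rho_N)$,
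while the purifying system has entropy $S(\rho_N)$. So $\E(\rho_N)$ is the
conditional entropy of the outcome given that system~\cite{coles}.
Measuring $\Pi_m^{\mathsf T}$ on the purifying system can only increase the
conditional entropy, and it produces the joint law $\nu_N$. Hence
\[
\E(\rho_N)\le-\sum_{n,m}\nu_N(n,m)\log\pi(n|m)
\]
for any conditional distribution $\pi$.

Put $d_{nm}=\sqrt{n+1}-\sqrt{m+1}$, and take
$\pi(n|m)\propto(1+d_{nm}^2)^{-2}$. There are $O(\sqrt{m+1}+l)$ values of $n$
with $l\le|d_{nm}|<l+1$. The normalizing sum is thus at most $C\sqrt{m+1}$,
and
\begin{equation}
\E(\rho_N)\le\tfrac12\av{\log(1+n_0)}_N+2\log(1+\delta_N)+C,\qquad
\delta_N=\sum_{n,m}\nu_N(n,m)d_{nm}^2.\label{up}
\end{equation}

It remains to bound $\delta=\sum_Np_N\delta_N$. Let $X=\rho^{1/2}$ and
$\nu(n,m)=\|\Pi_nX\Pi_m\|_2^2=\sum_Np_N\nu_N(n,m)$. Then
$\|a_0X\|_2^2+\|Xa_0\|_2^2=\sum\nu(n,m)(n+m+1)$. Applying the Cauchy-Schwarz
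inequality to each block gives
\[
2\bigl|\Tr(Xa_0^\dagger Xa_0)\bigr|\le
\sum_{n,m}\sqrt{(n+1)(m+1)}\,\bigl[\nu(n,m)+\nu(n+1,m+1)\bigr].
\]
Subtracting, we obtain an inequality of the Araki-Yamagami
type~\cite{ay},
\[
\|[a_0,X]\|_2^2\ge\frac12\sum_{n,m}\nu(n,m)
\bigl[(\sqrt n-\sqrt m)^2+d_{nm}^2\bigr]\ge\delta .
\]
For positive numbers,
$(\sqrt\lambda-\sqrt{\lambda'})^2\le
\frac14(\lambda-\lambda')\log(\lambda/\lambda')$. In the eigenbasis of $H$
this says
\begin{equation}
\|[A,X]\|_2^2\le\frac\beta4\av{[A,[H,A^\dagger]]}.\label{skew}
\end{equation}
For finite $U$, take $A=a_0$. Then
$\delta\le\frac\beta4(2U\av N/V-\mu)\le C$.

For $U=\infty$, take $A=Pa_0P=a_0P$ on the range of $P$. Its double
commutator is $V^{-1}$ times a sum of $O(V)$ bounded terms. Moreover
\[
\|[a_0,X]\|_2^2=\|[A,X]\|_2^2+\av{a_0(1-P)a_0^\dagger}
=\|[A,X]\|_2^2+2\av N/V ,
\]
so again $\delta\le C$.

By (\ref{up}), the positive part of
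$\E(\rho_N)-\frac12\av{\log(1+n_0)}_N$ has bounded mean. By (\ref{lower}), the
mean of the whole difference is bounded from below. Hence its absolute value
has bounded mean, and {\em Eq.~(\ref{main}) is proved.}

The relation to ODLRO follows at once. Suppose that $\av{n_0}\ge\eta V$.
Since $\av{n_0^2}\le\av{N^2}\le CV^2$, the event $n_0\ge\eta V/2$ has
probability bounded away from zero. Thus, {\em at positive temperature,
ODLRO implies that $\E(\rho)$ is of order $\log V$. Moreover
$\E(\rho)=\frac12\log V+O(1)$ if and only if the geometric mean of $1+n_0$ is
of order $V$.} If $\av{n_0}$ stays bounded, so does $\E(\rho)$.

The ODLRO hypothesis is a theorem for $U=\infty$ on even cubic tori of
dimension $d\ge3$, with $t>0$, $\mu=2dt$ and $\beta$
large~\cite{dls}. The assumption $U>0$ cannot be dropped. In the ideal gas
$\rho_N$ commutes with $n_0$, and $\E(\rho_N)=0$ however large the
condensate is.

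\section*{8. Summary}

In the Bose-Hubbard model at positive temperature, the distillable
entanglement of the condensate mode is $\frac12\av{\log(1+n_0)}$ up to a
bounded mean error, for every repulsion and in every phase. It is fixed by
the size of the condensate, whatever the magnitude of the thermal
fluctuations of $n_0$. With hard cores, on a lattice or in the continuum,
ODLRO forces a logarithmic divergence in every state. The disentanglement
proposed in Ref.~\cite{shi} is exact for the ideal gas, but in these
interacting systems only the entanglement per particle tends to zero.

Equation~(\ref{main}) is a statement about typical $N$; we have not proved
it for each $N$ separately. At zero temperature and for hard spheres, only
the lower bounds are established. Soft continuum potentials and condensates
of fermion pairs are not treated.

\end{document}
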